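\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\fn}{\mathfrak n}
\newcommand{\teq}{\trianglelefteq}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dl}{dl}

\title[Character degrees and derived length of $p$-groups]{On finite $p$-groups with four character degrees and derived length four}
\author{Claude}
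\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a procedure, valid at every prime, which enlarges a finite $p$-group so that its derived length grows while its character degrees remain under control. As a consequence, for every prime $p$ there is a $p$-group of derived length $4$ with exactly four irreducible character degrees. This settles the first open case of the sharpness of Taketa's inequality for $p$-groups. For large $p$ we also obtain $p$-groups of derived length $d$ with at most $3(3/2)^d$ character degrees.
\end{abstract}

\maketitle

\section{Introduction}

A central aim of character theory is to recover the structure of a finite group from the degrees of its irreducible characters. One of the oldest instances is the relation between the number of these degrees and the derived length. It is least understood for groups of prime power order.

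Let $p$ be a prime and let $G$ be a finite $p$-group. We write $\cd(G)$ for the set of irreducible character degrees of $G$ and $\dl(G)$ for its derived length. Taketa's argument \cite[Theorem 5.12]{Is} gives
\begin{equation}\label{eq:taketa}
\dl(G)\le |\cd(G)|.
\end{equation}
It is expected that $\dl(G)$ is in fact bounded by a logarithmic function of $|\cd(G)|$; see \cite{IK98} and the survey \cite{Mo03}. For a solvable group, Keller \cite{Ke02} proved such a bound for the quotient by the Fitting subgroup, so the remaining difficulty lies in $p$-groups.

The known examples are far from equality in \eqref{eq:taketa}. There are $p$-groups with three degrees and derived length $3$, see \cite{No95}. The families of unbounded derived length $d$ due to Kov\'acs and Leedham-Green \cite{KL86} and to Riedl \cite{Ri99} have a number of degrees of the order of $2^d$, and we know of no earlier family with a smaller rate of growth. Solvable groups with four degrees and derived length $4$ exist, and were studied by Du and Lewis \cite{DL15}. The nilpotent case has, to our knowledge, remained open.

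\begin{question}\label{qu:main}
Is there a finite $p$-group $G$ with $\dl(G)=|\cd(G)|=4$?
\end{question}

We answer this question for all primes.

\begin{theorem}\label{theo:four}
For every prime $p$ there is a finite $p$-group $G$ of derived length $4$ with
$$
\cd(G)=\{1,\,p,\,p^3,\,p^{6p+3}\}\ \text{ if $p$ is odd},\qquad \cd(G)=\{1,\,2,\,2^4,\,2^{19}\}\ \text{ if $p=2$}.
$$
\end{theorem}

The method also applies to larger derived lengths. Let $s_p(d)$ be the least value of $|\cd(G)|$ for a finite $p$-group $G$ of derived length $d$.

\begin{theorem}\label{theo:general}
\begin{itemize}
\item[(i)] Let $p$ be any prime. If there is a group of order $p^r$ and derived length $h$, then $s_p(h+3)\le r+3$.
\item[(ii)] If $p>2(3/2)^d$, then $s_p(d)\le 3(3/2)^d$.
\end{itemize}
\end{theorem}

We do not decide the logarithmic conjecture. However, part (ii) shows that a bound $\dl(G)\le C\log_2|\cd(G)|+D$ can hold for all $p$-groups only if $C>1.7$, whereas the families mentioned above are compatible with $C=1$. Some numerical values are collected in Table \ref{tab:bounds}.

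We borrow the language of arms and legs from the work of Le, Magaard and Paolini \cite{LMP} on Sylow $p$-subgroups of Chevalley groups. They reach each irreducible character by inflating over a \emph{leg} and inducing over an \emph{arm}, and they read off its degree from the solutions of a commutator equation $\lambda([y,x])=1$; see \cite[Section 5]{LMP}. Additional degrees appear when this equation has additional solutions. A similar equation arises in the classical method of little groups, which we use here. We prescribe the arms in advance, and we adjoin legs for which the equation has only the prescribed sets of solutions.

Two observations make this possible. The first is that a leg need only be built for a normal subgroup $N$, and can then be induced. Induction creates unwanted solutions outside $N$, but these disappear if every element outside $N$ has a power which is already known not to be a solution. In this way an arbitrary $p$-group $Q$ can be placed on top of $N$: its derived length is added in full, and only $\log_p|Q|$ degrees are added. The second observation is that certain modules over truncated polynomial rings can serve first as a leg and then as an arm. For $p=2$ this requires a separate construction, which rests on the vanishing of a structure constant, as happens at the very bad primes of \cite{LMP}.

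The paper is organized as follows. Section \ref{sec:prelim} contains notation and two facts on split extensions. In Section \ref{sec:adm} we introduce admissible series, which record the prescribed arms. The extension algorithm is given in Section \ref{sec:alg}. We iterate its basic step in Section \ref{sec:iter} to prove Theorem \ref{theo:general}(ii). Finally, in Section \ref{sec:constr} we prove Theorem \ref{theo:general}(i) and Theorem \ref{theo:four}.

\section{Preliminaries}\label{sec:prelim}

Our reference for character theory is \cite{Is}. The derived series of $G$ is $G=G^{(0)}\ge G^{(1)}\ge\cdots$. If $A$ is an abelian normal subgroup of a finite $p$-group $S$, then every irreducible character of $S$ is induced from a linear character of a subgroup containing $A$; see \cite[Theorem 6.22]{Is}.

Modules are finite left modules, written additively. If $W$ is a $G$-module, we write $WG$ for the semidirect product $W\rtimes G$. In this group $xwx^{-1}w^{-1}=(x-1)w$ for $x\in G$ and $w\in W$. The dual of an $\F_pG$-module $M$ is denoted by $M^*$. For $x_1,\dots,x_j\in G$ we have
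\begin{equation}\label{eq:dual}
(x_1-1)\cdots(x_j-1)M\ne0\quad\Longleftrightarrow\quad (x_j^{-1}-1)\cdots(x_1^{-1}-1)M^*\ne0.
\end{equation}

Let $W$ be an $\F_pS$-module. By fixing a nontrivial character of $\F_p$ we identify $\Irr(W)$ with $W^*$. The stabilizer $S_\lambda$ of $\lambda\in\Irr(W)$ is the set of solutions $x\in S$ of the equation
\begin{equation}\label{eq:comm}
\lambda\big((x-1)w\big)=1\quad\text{for all }w\in W.
\end{equation}
The character $\lambda$ extends to a linear character $\tilde\lambda$ of $WS_\lambda$ which is trivial on $S_\lambda$. For split extensions, the inflation and induction procedure is the classical method of little groups \cite[Theorem 6.11 and Corollary 6.17]{Is}.

\begin{prop}\label{prop:little}
The irreducible characters of $WS$ lying over $\lambda$ are the characters
$$\Ind_{WS_\lambda}^{WS}\big(\tilde\lambda\cdot\Inf_{S_\lambda}^{WS_\lambda}\psi\big),\qquad\psi\in\Irr(S_\lambda).$$
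\end{prop}

Here $W$ plays the role of a leg, and a transversal of $S_\lambda$ in $S$ that of an arm.

Now let $N\teq G$, and let $M$ be an $N$-module. We write
$$\Ind_N^GM=\bigoplus_{\gamma}\gamma\otimes M,$$
where $\gamma$ runs over a transversal of $N$ in $G$ containing $1$. The component of $w\in\Ind_N^GM$ in $1\otimes M=M$ is denoted by $w_1$. The group $N$ preserves each summand, and the stabilizer in $N$ of $\gamma\otimes m$ is the conjugate by $\gamma$ of the stabilizer of $m$. Over $\F_p$, induction commutes with duality.

The next lemma produces elements deep in the derived series.

\begin{lemma}\label{lem:derived}
Assume that $G/N$ has derived length $h$, and put $W=\Ind_N^GM$. Let $j\ge0$, and let $x_i\in G^{(h+i-1)}$ for $1\le i\le j$. For every $m\in M$ there is $w'\in W$ such that $w:=(x_j-1)\cdots(x_1-1)w'$ satisfies
$$w\in (WG)^{(h+j)}\qquad\text{and}\qquad w_1=(x_j-1)\cdots(x_1-1)m.$$
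\end{lemma}

\begin{proof}
For $0\le i<h$ choose $g_i\in G^{(i)}$ whose image in $G/N$ is not in $(G/N)^{(i+1)}$, and put
$$w'=(-1)^h(g_{h-1}-1)\cdots(g_0-1)(1\otimes m).$$
Each factor is a commutator with an element of the corresponding derived subgroup. Hence $w'\in(WG)^{(h)}$ and $w\in(WG)^{(h+j)}$.

A nonempty product of distinct elements $g_i$, with least index $i_0$, is congruent to $g_{i_0}$ modulo $G^{(i_0+1)}$, so it does not lie in $N$. Expanding the product therefore gives $w'_1=m$. The elements $x_i$ lie in $G^{(h)}\le N$ and preserve each summand of $W$, which gives the formula for $w_1$.
\end{proof}

\section{Admissible series for all primes}\label{sec:adm}

Let $G$ be a finite $p$-group, and let $N_1\ge N_2\ge\dots\ge N_t$ be normal subgroups of $G$, with $t\ge2$. Let $\cS$ be the set consisting of $N_2,\dots,N_t$ and of all subgroups of $G$ which contain $N_1$. This set is closed under intersections. We call the series $(N_1,\dots,N_t)$ \emph{admissible} in $G$ if
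\begin{itemize}
\item[(A1)] every $x\in G$ with $x^p\in N_2$ lies in $N_1$, and
\item[(A2)] every irreducible character of every $S\in\cS$ is induced from a linear character of a subgroup of $S$ belonging to $\cS$.
\end{itemize}

Assume that this is the case, and that $|G:N_1|=p^r$. Applying (A2) to $G$ we get
\begin{equation}\label{eq:count}
\cd(G)\subseteq\{1,p,\dots,p^r\}\cup\{|G:N_2|,\dots,|G:N_t|\},\qquad\text{so}\qquad|\cd(G)|\le r+t.
\end{equation}
Applying (A2) to $N_t$ we see that $N_t$ is abelian. Hence the series stays admissible if we append to it any descending chain of normal subgroups of $G$ contained in $N_t$.

Condition (A1) is used only through the following statement.

\begin{lemma}\label{lem:power}
Assume \emph{(A1)}. If $S\le G$ and $S\cap N_1\le N_2$, then $S\le N_1$.
\end{lemma}

\begin{proof}
Otherwise some $x\in S$ has an image of order $p$ in $G/N_1$. Then $x^p\in S\cap N_1\le N_2$, contrary to (A1).
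\end{proof}

Every $p$-group occurs as the top quotient of an admissible series. To see this we use the extension of a group by its relation module, which goes back to Gasch\"utz \cite{Ga54}.

\begin{prop}\label{prop:start}
Let $Q$ be a finite $p$-group of derived length $h$, and let $n\ge1$. There are a finite $p$-group $\Gamma$, a subgroup $K\teq\Gamma$ and an element $z\in K$ such that
\begin{itemize}
\item[1)] $\Gamma/K\cong Q$, and $K\cong(\Z/p^n)^m$ for some $m\ge1$,
\item[2)] the series $(K,K^p)$ is admissible in $\Gamma$, and
\item[3)] $z\in\Gamma^{(h)}$ and $z\notin K^p$.
\end{itemize}
\end{prop}

\begin{proof}
Write $Q=\Phi/R$ with $\Phi$ free of finite rank. Put $\Delta=\Phi/[R,R]R^{p^n}$, and let $\bar R$ be the image of $R$ in $\Delta$. Since $R$ is free of finite rank, $\bar R$ is a free $\Z/p^n$-module of finite rank. Let $E=\Ind_{\bar R}^\Delta(\Z/p^n)$, where $\bar R$ acts trivially on $\Z/p^n$. Then $\Gamma:=E\Delta$ and $K:=E\times\bar R$ satisfy 1). Lemma \ref{lem:derived} with $j=0$ gives $z\in E\cap\Gamma^{(h)}$ with $z_1=1$, which proves 3).

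Condition (A2) holds because $K$ is abelian. Suppose that (A1) fails. Projecting to $\Delta$ and lifting to $\Phi$, we find $u\in\Phi\setminus R$ with $u^p\in[R,R]R^p$. The group $\Phi_1=\langle u\rangle R$ is free, and $R$ has index $p$ in it. So the map $\Phi_1\to\Phi_1/R\cong\Z/p$ lifts to a homomorphism $\pi:\Phi_1\to\Z/p^2$. We have $\pi(R)\subseteq p\Z/p^2$, hence $\pi$ vanishes on $[R,R]R^p$. On the other hand $\pi(u)$ generates $\Z/p^2$, so $\pi(u^p)\ne0$. This is a contradiction.
\end{proof}

\begin{example}\label{ex:start}
Let $Q$ have order $p$. If $p$ is odd and $n=1$, then 1)--3) also hold for the extraspecial group $\Gamma$ of order $p^3$ and exponent $p^2$, with $K=\{x\in\Gamma\mid x^p=1\}\cong(\Z/p)^2$ and $z$ a generator of $\Gamma^{(1)}$.

If $p=2$ and $n=2$, then the proof above with $\Phi=\Z$ gives $\Gamma=(\Z/4)^2\rtimes\Z/8$, where a generator of $\Z/8$ interchanges the two factors. Here $|\Gamma|=2^7$ and $K\cong(\Z/4)^3$.
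\end{example}

\section{Extension algorithm}\label{sec:alg}

We say that an $\F_pN_1$-module is \emph{adapted} to $(N_1,\dots,N_t)$ if the stabilizer of each of its elements is one of the groups $N_i$. The basic step is the following.

\begin{prop}\label{prop:leg}
Let $(N_1,\dots,N_t)$ be admissible in $G$. Let $M$ be an $\F_pN_1$-module such that $M^*$ is adapted to this series, and put $W=\Ind_{N_1}^GM$. Then $(WN_1,\dots,WN_t)$ is admissible in $WG$.
\end{prop}

\begin{proof}
Condition (A1) is inherited, since $WG/WN_2\cong G/N_2$.

We next solve Equation \eqref{eq:comm} in $G$. Let $\lambda\in\Irr(W)=\Ind_{N_1}^GM^*$. The group $G_\lambda\cap N_1$ is the intersection of the stabilizers of the components of $\lambda$. Each of these is a $G$-conjugate of a term of the series, hence is itself such a term. Thus $G_\lambda\cap N_1=N_i$ for some $i$. If $i=1$, then $G_\lambda$ contains $N_1$. If $i\ge2$, then $G_\lambda=N_i$ by Lemma \ref{lem:power}. In both cases $G_\lambda\in\cS$.

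The subgroups attached to the new series are the groups $WS$ with $S\in\cS$. Let $\chi\in\Irr(WS)$ correspond to $\lambda$ and $\psi\in\Irr(S_\lambda)$ as in Proposition \ref{prop:little}. We have $S_\lambda=S\cap G_\lambda\in\cS$, so $\psi$ is induced from a linear character $\mu$ of some $T\in\cS$. Then $\chi$ is induced from the linear character $\tilde\lambda|_{WT}\cdot\Inf_T^{WT}\mu$ of $WT$. This proves (A2).
\end{proof}

We now describe how two such steps are combined. The required modules are constructed in Section \ref{sec:constr}.

\begin{itemize}
\item[\textbf{Input.}] A group $Q$ of order $p^r$ and derived length $h$, and a triple $(\Gamma,K,z)$ satisfying 1)--3) of Proposition \ref{prop:start}.

\item[\textbf{Step 1.}] Choose an $\F_pK$-module $P$ such that $P^*$ is adapted to $(K,K^p)$, and an element $m\in P$. Put
$$V=\Ind_K^\Gamma P,\qquad L=V\Gamma,\qquad H=VK.$$
By Proposition \ref{prop:leg}, and after appending the trivial group, the series $(H,VK^p,1)$ is admissible in $L$. By Lemma \ref{lem:derived} we may fix $\nu\in V\cap L^{(h+1)}$ with $\nu_1=(z-1)m$.

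\item[\textbf{Step 2.}] Choose an $\F_pH$-module $M$ which is adapted to $(H,VK^p,1)$ and satisfies
\begin{equation}\label{eq:deep}
(z-1)(\nu-1)M\ne0,
\end{equation}
where $z$ and $\nu$ are regarded as elements of $H$.

\item[\textbf{Output.}] The group $G=WL$, where $W=\Ind_H^LM^*$.
\end{itemize}

\begin{cor}\label{cor:output}
The output $G$ has derived length $h+3$, and
$$\cd(G)\subseteq\{1,p,\dots,p^r\}\cup\{|\Gamma:K^p|,\ |L|\}.$$
\end{cor}

\begin{proof}
The series $(WH,WVK^p,W)$ is admissible in $G$ by Proposition \ref{prop:leg}, so the claim on $\cd(G)$ follows from \eqref{eq:count}.

We have $G^{(h)}\le WVK$, and the groups $W$, $V$ and $K$ are abelian. Hence $\dl(G)\le h+3$. By \eqref{eq:dual} and \eqref{eq:deep} we have $(\nu^{-1}-1)(z^{-1}-1)M^*\ne0$. We apply Lemma \ref{lem:derived} to $H\teq L$ with $x_1=z^{-1}\in L^{(h)}$ and $x_2=\nu^{-1}\in L^{(h+1)}$. This gives $G^{(h+2)}\ne1$.
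\end{proof}

\section{Iterating the extension}\label{sec:iter}

When $p$ is large, Proposition \ref{prop:leg} can be applied many times, provided that we refine the series after each step. Let $t_j$ be the Fibonacci number of index $2j$, so that $t_0,t_1,t_2,\dots$ are $0,1,3,8,21,55,\dots$. These numbers satisfy
\begin{equation}\label{eq:fib}
t_{j+1}=t_j+1+(t_1+\dots+t_j).
\end{equation}

\begin{theorem}\label{theo:tower}
Let $e\ge1$ and $p>t_e$. If there is a group $Q$ of order $p^r$ and derived length $h$, then $s_p(h+e)\le r+t_{e-1}+1$.
\end{theorem}

By a \emph{filtration} of a group $N$ we mean a series $N=N_1\ge\dots\ge N_{t+1}=1$ with $[N_a,N_b]\le N_{a+b}$ for all $a$ and $b$, where $N_a=1$ for $a>t$. The \emph{weight} of an element $x\ne1$ is the largest $a$ with $x\in N_a$. We obtain adapted modules by truncating an enveloping algebra, as in Birkhoff's construction of faithful representations of nilpotent Lie algebras \cite{Bi37}.

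\begin{lemma}\label{lem:env}
Let $N$ be a finite group of exponent $p$ with a filtration as above, and let $t\le n<p$. There is an $\F_pN$-module $M$ with submodules $M=M_0\supsetneq M_1\supseteq\dots\supseteq M_{n+1}=0$ and the following property. If $x$ has weight $a$ and $m\in M_b\setminus M_{b+1}$, then
$$(x-1)m\in M_{a+b}\setminus M_{a+b+1}\ \text{ if }a+b\le n,\qquad (x-1)m=0\ \text{ if }a+b>n.$$
In particular the stabilizer of $m$ is $N_{n-b+1}$, and $M$ is adapted to $(N_1,\dots,N_{t+1})$.
\end{lemma}

\begin{proof}
The class of $N$ is less than $p$. By the Lazard correspondence \cite[Chapter 10]{Kh98}, the group $N$ arises from a Lie algebra $\fn$ over $\F_p$ through the Baker--Campbell--Hausdorff formula, and the $N_a$ correspond to ideals $\fn_a$ with $[\fn_a,\fn_b]\subseteq\fn_{a+b}$. We write $\log x$ for the element of $\fn$ corresponding to $x\in N$.

Let $U=J_0$ be the universal enveloping algebra of $\fn$, and let $J_b$ be the span of all products $\fn_{a_1}\cdots\fn_{a_k}$ with $a_1+\dots+a_k\ge b$. Choose an ordered basis of $\fn$ which contains a basis of every $\fn_a$. Reordering a monomial does not lower its total weight. So, by the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials of total weight at least $b$ form a basis of $J_b$. It follows that $\bigoplus_b J_b/J_{b+1}$ is the enveloping algebra of $\bigoplus_a\fn_a/\fn_{a+1}$. In particular, it has no zero divisors.

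Put $M=U/J_{n+1}$ and $M_b=J_b/J_{n+1}$. Since $J_1^p\subseteq J_{n+1}$, the map $x\mapsto\sum_{i<p}(\log x)^i/i!$ is a homomorphism from $N$ to the unit group of the finite algebra $M$. We let $N$ act by left multiplication. If $x$ has weight $a$, then $x-1$ acts as an element congruent to $\log x\in J_a\setminus J_{a+1}$ modulo $J_{a+1}$. The claim follows from the absence of zero divisors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:tower}]
For $1\le j\le e$ we construct a $p$-group $G_j$ with an admissible series $N_1\ge\dots\ge N_{t_j+1}=1$ such that
\begin{itemize}
\item[(a)] $G_j/N_1\cong Q$ and $|\cd(G_j)|\le r+t_{j-1}+1$,
\item[(b)] $N_1$ has exponent $p$ and derived length at most $j$, and the series is a filtration of $N_1$, and
\item[(c)] for $1\le i\le j$ there is an element $x_i\in G_j^{(h+i-1)}$ of weight $t_i$.
\end{itemize}
These conditions give $\dl(G_e)=h+e$, so they imply the theorem. For $j=1$ we take the group $\Gamma$ of Proposition \ref{prop:start} with $K$ of exponent $p$, the series $(K,1)$ and $x_1=z$. Its degrees divide $p^r$, as $K$ is abelian.

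Assume that $G_j$ is constructed and that $j<e$. Put $t=t_j$ and $n=t_1+\dots+t_j$. By \eqref{eq:fib} we have $t+1+n=t_{j+1}<p$. Let $M$ be the $N_1$-module given by Lemma \ref{lem:env}, and define
$$W=\Ind_{N_1}^{G_j}M^*,\qquad G_{j+1}=WG_j.$$
By Proposition \ref{prop:leg}, the series $(WN_1,\dots,WN_{t+1})$ is admissible in $G_{j+1}$. So (a) follows from \eqref{eq:count}.

For $0\le b\le n+1$, let $W_b\subseteq W$ be induced from the annihilator of $M_{n+1-b}$ in $M^*$. Then $W_0=W$ and $W_{n+1}=0$, and we put $W_b=0$ for larger $b$. Since $N_a\teq G_j$, Lemma \ref{lem:env} gives $[N_a,W_b]\le W_{a+b}$. We prolong the series by putting
$$\tilde N_a=WN_a\quad(1\le a\le t+1),\qquad \tilde N_{t+1+b}=W_b\quad(b\ge0).$$
Then $\tilde N_{t_{j+1}+1}=1$, and $(\tilde N_1,\dots,\tilde N_{t_{j+1}+1})$ is admissible.

We check (b). For $a,b\le t+1$ we have
$$[\tilde N_a,\tilde N_b]\le W_{\min(a,b)}N_{a+b}.$$
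If $a+b\le t+1$, this lies in $\tilde N_{a+b}$ by definition. Otherwise $N_{a+b}=1$ and $\min(a,b)\ge a+b-t-1$, so it again lies in $\tilde N_{a+b}$. The remaining commutator conditions follow from $[N_a,W_b]\le W_{a+b}$, because $W$ is abelian. For $w\in W$ and $x\in N_1$ we have $(wx)^p=(x-1)^{p-1}w\in W_{p-1}=0$, so $\tilde N_1$ has exponent $p$. Its derived length is at most $j+1$.

Finally, $x_1,\dots,x_j$ keep their weights in the new filtration. These weights add up to $n$, so $(x_1-1)\cdots(x_j-1)M\ne0$ by Lemma \ref{lem:env}. By \eqref{eq:dual} and Lemma \ref{lem:derived}, there is a nonzero element
$$x_{j+1}=(x_j^{-1}-1)\cdots(x_1^{-1}-1)w'\in W\cap G_{j+1}^{(h+j)}.$$
It lies in $W_n=\tilde N_{t_{j+1}}$, hence has weight $t_{j+1}$. This proves (c).
\end{proof}

It remains to balance the two terms in Theorem \ref{theo:tower}.

\begin{proof}[Proof of Theorem \ref{theo:general}(ii)]
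Groups of order $p$ and $p^3$ cover the cases $d\le2$, so let $d\ge3$. Put $\theta=\log_2(3/2)$, $h=\lceil\theta d\rceil$ and $e=d-h$. Then $1\le e\le(1-\theta)d$ and $2^h\le2(3/2)^d<p$. Let $\tau=(3+\sqrt5)/2$. Since $\tau^{1-\theta}=1.49\ldots<3/2$, we have $t_e\le\tau^e\le(3/2)^d<p$.

Consider the Lie algebra over $\F_p$ with basis $b_1,\dots,b_{2^h-1}$ and bracket $[b_i,b_k]=(k-i)b_{i+k}$, where $b_k=0$ for $k\ge2^h$. Its $i$-th derived subalgebra is spanned by the $b_k$ with $k\ge2^{i+1}-1$, and its class is less than $p$. The Lazard correspondence gives a group of order $p^{2^h-1}$ and derived length $h$. By Theorem \ref{theo:tower},
$$s_p(d)\le 2^h+t_{e-1}\le3(3/2)^d,$$
as claimed.
\end{proof}

\section{The constructions for $p$ odd and for $p=2$}\label{sec:constr}

We now provide the modules $P$ and $M$ for the algorithm of Section \ref{sec:alg}, whose notation we keep. Throughout, $F$ is the field with $|K:K^p|$ elements.

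We begin with the case where $p$ is odd. Here we take
\begin{itemize}
\item $n=1$ in Proposition \ref{prop:start}, and an isomorphism $a:K\to(F,+)$,
\item $P=F[y]/(y^3)$ and $m=1$, where $k\in K$ acts on $P$ as multiplication by $1+a(k)y+a(k)^2y^2/2$, and
\item $M=V\oplus F\oplus\F_p$, where $vk\in H$, with $v\in V$ and $k\in K$, acts by
$$(u,b,c)\longmapsto(ku+cv,\ b+c\,a(k),\ c).$$
\end{itemize}
The last formula defines an action, since $(vk)(v'k')=(v+kv')kk'$ in $H$.

\begin{prop}\label{prop:odd}
If $p$ is odd, then $P$, $m$ and $M$ satisfy the requirements of Steps 1 and 2.
\end{prop}

\begin{proof}
For $k\ne1$, the operator $k-1$ on $P$ is multiplication by $y$ times a unit. Its kernel $y^2P$ and its image $yP$ do not depend on $k$. So all nontrivial elements of $K$ have the same fixed points on $P$, and the same fixed points on $P^*$. Thus both $P$ and $P^*$ are adapted to $(K,1)$. Looking at components, we see that the stabilizer $K_u$ of every $u\in V$ is $K$ or $1$.

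Assume that $vk$ fixes $(u,b,c)\in M$, with $c\ne0$. The second coordinate gives $k=1$, and then the first gives $v=0$. On the other hand, the stabilizer of $(u,b,0)$ is $VK_u$, which is $H$ or $V$. Hence $M$ is adapted to $(H,V,1)$.

Finally, $(z-1)(\nu-1)(0,0,1)=((z-1)\nu,0,0)$. The component of $(z-1)\nu$ in $P$ is $(z-1)^2m=a(z)^2y^2\ne0$. This proves \eqref{eq:deep}.
\end{proof}

Let now $p=2$. The previous argument fails, since $(k-1)^2=0$ for an involution $k$. We take $n=2$ in Proposition \ref{prop:start}. The group $1+yF[y]/(y^3)$ is abelian of order $|F|^2$. Its subgroup of squares is $1+Fy^2$, which is also its subgroup of elements of order at most $2$. It is therefore isomorphic to $K$, and we identify the two groups. We write $a(k)$ for the coefficient of $y$ in $k$, so that $a:K\to(F,+)$ is a homomorphism with kernel $K^2$. We fix the following data.
\begin{itemize}
\item $P=F[y]/(y^2)$ and $m=1$, where $k$ acts as multiplication by $1+a(k)y$. As a $K$-module $V=\bigoplus_\gamma P_\gamma$. Here $P_\gamma$ is a copy of $F[y]/(y^2)$ on which $k$ acts as $1+a_\gamma(k)y$, with $a_\gamma(k)=a(\gamma^{-1}k\gamma)$. Each $a_\gamma$ has kernel $K^2$, and $P_1=P$.

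\item $Y=\F_2\oplus K/K^2$, with the action $k(c,u)=(c,u+c\bar k)$, where $\bar k$ is the image of $k$ in $K/K^2$. For each $\gamma$, the map
$$\iota_\gamma:Y\to P_\gamma,\qquad(c,u)\mapsto c+a_\gamma(u)y,$$
is an injective homomorphism of $K$-modules.

\item $B=\big(\bigoplus_\gamma P_\gamma\otimes_FP_\gamma\big)\oplus(P\otimes_FP)$, with the diagonal action of $K$ on each tensor product, and the biadditive map $\beta:(V\oplus P)\times Y\to B$ given by
$$\beta\big((v,\pi),\eta\big)=\big((v_\gamma\otimes\iota_\gamma(\eta))_\gamma,\ \pi\otimes\iota_1(\eta)\big).$$

\item The map $f:H\to V\oplus P$ given by $f(vk)=(v,(k-1)/y)$. Here $k-1$ is computed in $F[y]/(y^3)$, so that $(k-1)/y$ is well defined in $P$.
\end{itemize}
We regard $V\oplus P$, $Y$ and $B$ as $H$-modules on which $V$ acts trivially. Then $\beta$ is $H$-equivariant, and it vanishes only if one of its two arguments does. We have $f(xx')=f(x)+xf(x')$ for $x,x'\in H$, and $f(x)=0$ only for $x=1$. It follows from the equivariance of $\beta$ and the cocycle identity for $f$ that
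\begin{equation}\label{eq:action}
x(b,\eta)=\big(xb+\beta(f(x),x\eta),\ x\eta\big)
\end{equation}
defines an $\F_2H$-module structure on $M:=B\oplus Y$.

\begin{prop}\label{prop:even}
If $p=2$, then $P$, $m$ and $M$ satisfy the requirements of Steps 1 and 2.
\end{prop}

\begin{proof}
The group $K^2$ acts trivially on $P$, and $(k-1)P=yP$ for all $k\notin K^2$. Hence $P^*$ is adapted to $(K,K^2)$.

We identify $P_\gamma\otimes_FP_\gamma$ with $F[y_1,y_2]/(y_1^2,y_2^2)$. If $\alpha=a_\gamma(k)$, then $k-1$ acts on it as multiplication by
\begin{equation}\label{eq:B2}
\alpha(y_1+y_2)+\alpha^2y_1y_2=\alpha(1+\alpha y_1)(y_1+y_2).
\end{equation}
For $k\notin K^2$ the factor $\alpha(1+\alpha y_1)$ is a unit, so the kernel of $k-1$ does not depend on $k$. Thus all elements of $K\setminus K^2$ have the same fixed points on $B$, and the stabilizer in $H$ of $(b,0)\in M$ is $H$ or $VK^2$.

Now consider $(b,\eta)\in M$ with $\eta\ne0$, and let $x\in H$ be an involution. The image of $x$ in $K$ has order at most $2$, so $x\in VK^2$. Hence $x$ acts trivially on $B$ and on $Y$, and \eqref{eq:action} gives
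$$(x-1)(b,\eta)=\big(\beta(f(x),\eta),0\big)\ne0.$$
The stabilizer of $(b,\eta)$ is a $2$-group without involutions, so it is trivial. This shows that $M$ is adapted to $(H,VK^2,1)$.

Finally, let $\eta=(1,0)\in Y$. We have $(\nu-1)(0,\eta)=(\beta((\nu,0),\eta),0)$. The component of this element in $P_1\otimes_FP_1$ is $\nu_1\otimes1=a(z)y_1$. By \eqref{eq:B2}, the operator $z-1$ sends it to $a(z)^2y_1y_2$, which is nonzero because $z\notin K^2$. This proves \eqref{eq:deep}.
\end{proof}

\begin{remark}
The left-hand side of \eqref{eq:B2} has one term linear in $\alpha$ and one term twisted by the Frobenius map, like the commutator relation of the $\mathrm B_2$-core in \cite{LMP}. In characteristic $2$ we have $(y_1+y_2)^2=2y_1y_2=0$, so the elementary abelian group $K/K^2$ acts quadratically on the tensor product. The term $\alpha^2y_1y_2$ survives, and the monomial $y_1y_2$ takes over the role that $y^2$ plays for odd $p$.
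\end{remark}

\begin{proof}[Proof of Theorem \ref{theo:general}(i) and Theorem \ref{theo:four}]
By Propositions \ref{prop:odd} and \ref{prop:even}, the algorithm can be carried out for every prime $p$ and every $p$-group $Q$. So Theorem \ref{theo:general}(i) follows from Corollary \ref{cor:output}.

Let now $Q$ have order $p$, and take $\Gamma$ as in Example \ref{ex:start}. The output $G$ has derived length $4$, and $\cd(G)\subseteq\{1,p,|\Gamma:K^p|,|L|\}$. Equality holds by \eqref{eq:taketa}. If $p$ is odd, then $|F|=p^2$ and $|V|=p^{6p}$, so $|\Gamma:K^p|=p^3$ and $|L|=p^{6p+3}$. If $p=2$, then $|F|=8$ and $|V|=2^{12}$, so $|\Gamma:K^2|=2^4$ and $|L|=2^{19}$.
\end{proof}

Table \ref{tab:bounds} lists the resulting bounds for small $d$. The columns $d\le6$ come from Theorem \ref{theo:general}(i), and the others from Theorem \ref{theo:tower}. For $h\ge3$ and $p\ge5$ we use the groups of order $p^{2^h-2}$ and derived length $h$ from \cite{ENS99}. In particular $s_p(5)\in\{5,6\}$ for every $p$. We do not know which value occurs.

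\begin{table}[ht]
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$d$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$ & $10$\\
\hline\hline
Prime & any & any & $p\ge5$ & $p\ge23$ & $p\ge23$ & $p\ge59$ & $p\ge59$\\
\hline
$(h,r)$ & $(1,1)$ & $(2,3)$ & $(3,6)$ & $(3,6)$ & $(4,14)$ & $(4,14)$ & $(5,30)$\\
\hline
Bound for $s_p(d)$ & $4$ & $6$ & $9$ & $15$ & $23$ & $36$ & $52$\\
\hline
\end{tabular}
\medskip
\caption{Upper bounds for the least number of character degrees of a $p$-group of derived length $d$.}
\label{tab:bounds}
\end{table}

\end{document}
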